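\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=32mm,outer=32mm,top=28mm,bottom=28mm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Global branch of traveling waves and its singular limit\\ in a free boundary model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study traveling waves of large amplitude in the two-dimensional Keller--Segel/Hele-Shaw model of contraction-driven cell motility due to Rybalko and Berlyand. So far such waves were known only for small velocities. We first show that a resting cell which has become unstable to motion never regains stability when myosin is added. Thus the re-entry behavior of the 1D model, whose occurrence in 2D was left open, is absent. Next we continue the small waves to a global branch. For every adhesion strength and every sufficiently stiff membrane we determine how this branch ends. It never returns to rest and its total myosin mass stays bounded, while the myosin collapses to a Dirac mass of weight exactly $4\pi$ at the rear of the cell. The limit is a singular traveling wave of nonzero speed, whose boundary is concave at the rear and has logarithmically unbounded curvature. In particular, traveling waves exist for every mass between the bifurcation value and $4\pi$, and for every speed below the terminal one.
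\end{abstract}

\section{Introduction}

A keratocyte placed on a flat substrate either stays round and at rest, or polarizes and glides with nearly constant shape and speed \cite{Keren,Barnhart}. In the second state the cell is far from symmetric. Its myosin motors are gathered at the back, and its trailing edge is often concave \cite{VSB}. A model of motility should therefore explain both how motion starts and what developed motion looks like. The first question is a local bifurcation problem. The second concerns traveling waves that are far from any stationary solution.

Recho, Putelat and Truskinovsky \cite{RPT13,RPT15} described contraction-driven motion by a 1D Keller--Segel system with free ends. Rybalko and Berlyand \cite{RB} introduced a 2D version, in which the cell edge obeys Hele-Shaw type conditions with surface tension. They proved that the resting disk bifurcates to traveling waves at a critical myosin mass $M_0$, and they found the asymptotics of the eigenvalue that governs the stability of these waves. Stability was studied further in \cite{SRB} and, for the 1D model, in \cite{BST}. The type of the bifurcation for nonlinear diffusion was computed in \cite{BKL}. For a related model with a different kinematic condition, bifurcation was established in \cite{BFR} by degree theory. Waves of finite speed were constructed in \cite{CMM,AMM} for incompressible models. There the pressure of a wave is a linear function and the problem reduces to an ODE for the boundary, which is not the case here.

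To our knowledge, all existing results on traveling waves in the 2D model of \cite{RB} concern small velocities. They do not tell for which masses a cell can move, how fast it can move, or what becomes of the branch. In 1D the branch may rejoin the resting states, so that a large amount of motors restores the symmetry \cite{RPT15}. Whether this \emph{re-entry} occurs in 2D is the open question that closes \cite{RB}.

In this work we answer that question and describe the branch as a whole. Let $\zeta$ be the adhesion coefficient, $\gamma$ the surface tension and $R_0$ the radius of the critical disk. Theorem~\ref{thm:reentry} shows that there is no re-entry, for any values of the parameters. It also shows that $M_0-4\pi$ has the sign of $\zeta R_0^2-4$. Theorem~\ref{thm:global}, also valid for all parameters, continues the small waves to a global connected set $\cC$ and lists the ways in which it can end.

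The main result, Theorem~\ref{thm:main}, identifies the actual ending when the membrane is stiff. For any value of $\zeta R_0^2$ and all sufficiently large surface tension and area elasticity, $\cC$ consists of smooth waves without self-intersections, has bounded mass, and meets no other stationary solution. The myosin density $m$ is unbounded on $\cC$. As $\max m\to\infty$, the mass $M$, the density and the velocity $V$ satisfy
\begin{equation}\label{intro1}
M\to4\pi,\qquad m\rightharpoonup 4\pi\delta_\xi,\qquad V\to V_*=\frac1{R_0}\Bigl(4+O\bigl(\tfrac1{\gamma R_0}\bigr)\Bigr),
\end{equation}
where $\xi$ is the rear point of the cell. The limit is a singular traveling wave. The curvature of its boundary behaves as
\begin{equation}\label{intro2}
\kappa(z)=\frac{4\zeta}{\gamma}\log|z-\xi|+O(1)\qquad\text{as } z\to\xi .
\end{equation}
So the model produces a concave trailing edge, and its terminal speed is to leading order independent of adhesion. Every mass strictly between $M_0$ and $4\pi$ carries a traveling wave. In the regime considered in \cite{RB} one has $M_0>4\pi$, so there are waves with mass \emph{below} the bifurcation value. The local theory does not detect them.

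The number $4\pi$ is familiar as the weight of a boundary spike for the Keller--Segel system in a fixed domain; see \cite{SS00,WW,dPW} for stationary solutions and \cite{CS} for recent work on the dynamics in a disk. Our problem differs in two ways. The spike propels the domain, and we have no variational structure to work with. The spike also bends the boundary. By \eqref{intro2}, the curvature is unbounded along $\cC$ no matter how large $\gamma$ is, so the result is not a regular perturbation of a problem in a disk.

The proof has three steps. First we map the cell conformally onto a disk, as is done for water waves \cite{AFT,CSV}. Traveling waves then solve a Liouville type equation (cf.\ \cite{BFR}) coupled with an equation for the conformal factor. The latter gains enough regularity from surface tension for the concentration theory of \cite{BM,LS} to apply, and degree theory \cite{Rab} gives the global branch. Second, we analyze the limiting case of a rigid circular cell. Using a variant of the method of rotating planes (see \cite{LT}) we single out a class of \emph{polarized} waves. We show that they are monotone in the direction of motion, and we bound their mass by a Pohozaev type identity. This class becomes compact once the critical disk and the measure $4\pi\delta_\xi$ are added to it. Third, we return to deformable cells, for which we have no maximum principle. We prove that the compact set just described is isolated \emph{in the weak topology of measures}. This confines the whole branch, including its singular end, for one fixed value of $\gamma$.

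The required size of $\gamma$ is not explicit. We do not claim that $\cC$ is a simple curve, and we do not study the stability of large waves.

\section{The model}

The cell occupies a planar domain $\Omega(t)$. The myosin density $m>0$ and the potential $\phi$ of the gel velocity satisfy \cite{RB}
\begin{gather}
\Delta\phi+m=\zeta\phi,\qquad \partial_tm=\Delta m-\dv(m\nabla\phi)\quad\text{in }\Omega(t),\label{model1}\\
\zeta\phi=p_*(|\Omega(t)|)-\gamma\kappa,\qquad V_\nu=\partial_\nu\phi,\qquad\partial_\nu m=0\quad\text{on }\partial\Omega(t).\label{model2}
\end{gather}
Here $\zeta,\gamma>0$, $\nu$ is the outward normal, $\kappa$ is the curvature (positive for a disk) and $V_\nu$ is the normal velocity of the boundary. The pressure law is $p_*(A)=p_0-kA$ with $p_0,k>0$; in the notation of \cite{RB}, $k=k_{\rm e}/|\Omega_{\rm h}|$. The total mass $M=\int m$ is conserved. We write $z=x+iy=re^{i\theta}$ and denote the unit disk by $D$.

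A disk of radius $R$ with $m=\zeta\phi=m_0:=M(R)/(\pi R^2)$ is a stationary solution, where
\[
M(R)=\pi R^2p_*(\pi R^2)-\pi\gamma R .
\]
We call $R$ \emph{admissible} if $M(R)>0$ and $M'(R)<0$. The second inequality is the condition on area elasticity under which stability is studied in \cite{RB}; see Remark~3.5 there. Since $M'$ is concave, $M(0)=0$ and $M'(0)<0$, the admissible radii form an interval. On it $M$ decreases from its maximum to zero.

A traveling wave with velocity $V$ in the $x$-direction is a solution of
\begin{gather}
\Delta\phi+m=\zeta\phi,\qquad m=\frac{Me^{\phi-Vx}}{\int_\Omega e^{\phi-Vx}}\quad\text{in }\Omega,\label{tw1}\\
\partial_\nu\phi=V\nu_x,\qquad\zeta\phi=p_*(|\Omega|)-\gamma\kappa\quad\text{on }\partial\Omega.\label{tw2}
\end{gather}
We look for waves symmetric about the $x$-axis. On a closed curve $\int\nu\,ds=\int\kappa\nu\,ds=0$, so \eqref{tw2} implies the force balance $\int_{\partial\Omega}\phi\,\nu_x\,ds=0$.

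Dividing lengths by $R$ leaves $\phi$ and $M$ unchanged and transforms
\begin{equation}\label{scaling}
(\zeta,\gamma,k,m,V)\quad\text{into}\quad(\zeta R^2,\gamma R,kR^4,mR^2,VR).
\end{equation}

\section{Movability of radially symmetric stationary solutions and absence of re-entry}

Let $\mu_1<\mu_2<\dots$ be the Neumann eigenvalues of $-\Delta$ in $D$ whose normalized eigenfunctions have the form $e_j={\rm const}\cdot J_1(\sqrt{\mu_j}\,r)\cos\theta$. Recall that $\mu_1\approx3.39$ is the smallest positive Neumann eigenvalue of $D$. Its eigenspace is spanned by $e_1$ and the rotation of $e_1$ by $\pi/2$. Expand $x=\sum a_je_j$. Green's formula gives
\[
\int_{\partial D}e_j\cos\theta\,d\theta=\mu_ja_j ,
\]
so $a_j\ne0$. The weights $\omega_j=\mu_ja_j^2/\pi$ are positive and $\sum\omega_j=\pi^{-1}\int_D|\nabla x|^2=1$.

For $\varrho<\mu_1+\zeta$ let $w=\hat w(r)\cos\theta$ be the solution of
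\begin{equation}\label{w}
-\Delta w+(\zeta-\varrho)w=\zeta x\ \text{ in }D,\qquad\partial_rw=0\ \text{ on }\partial D .
\end{equation}
Expanding $w$ in the $e_j$ we find
\[
H(\varrho,\zeta):=\hat w(1)=\sum_j\omega_jt_j,\qquad t_j=\frac{\zeta}{\mu_j+\zeta-\varrho}>0 .
\]

\begin{lem}\label{lem:mc}
The equation $H(\varrho,\zeta)=1$ has exactly one root $\varrho=m_c(\zeta)<\mu_1+\zeta$, and $m_c>\mu_1$. At this root $\partial_\varrho H>0$ and $\partial_\zeta H<0$, so $m_c$ is strictly increasing. Both $m_c(\zeta)-4$ and $\zeta-m_c(\zeta)$ have the sign of $\zeta-4$. Moreover, for $\varrho\le\mu_1+\zeta$ the problem
\begin{equation}\label{lin}
-\Delta v+(\zeta-\varrho)v=-\zeta\hat Vx,\quad\partial_rv|_{\partial D}=0,\quad\int_Dv=0,\quad\int_{\partial D}(v+\hat Vx)\cos\theta\,d\theta=0
\end{equation}
has a solution $(v,\hat V)\neq(0,0)$ with $v$ even in $y$ if and only if $\varrho=m_c(\zeta)$.
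\end{lem}

\begin{proof}
Clearly $\partial_\varrho H>0$, $H(\mu_1,\zeta)<1$, and $H\to\infty$ as $\varrho\uparrow\mu_1+\zeta$. This gives the root. We have $\zeta\partial_\zeta t_j=t_j-t_j^2$. Hence at the root $\zeta\partial_\zeta H=1-\sum\omega_jt_j^2$, which is negative by the Cauchy--Schwarz inequality because the $t_j$ are distinct. For $\varrho=\zeta$ one has $\hat w=\zeta(3r-r^3)/8$, so $H(\zeta,\zeta)=\zeta/4$. Therefore $m_c(4)=4$, and the statements about signs follow by monotonicity.

If $\varrho<\mu_1+\zeta$, the first three conditions in \eqref{lin} give $v=-\hat Vw$, and the last one becomes $\hat V(1-H)=0$. If $\varrho=\mu_1+\zeta$, testing the equation with $e_1$ gives $\hat V=0$. Then $v$ is a multiple of $e_1$, and the last condition forces $v=0$.
\end{proof}

In \cite[Section 3]{RB} the tendency of a resting cell to move is measured by
\[
E(R)=-\inf\frac{\int_{B_R}\bigl(|\nabla m|^2-m_0m^2+m_0\zeta|\nabla\phi|^2+m_0\zeta^2\phi^2\bigr)}{\int_{B_R}m^2}.
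\]
The infimum is over nonzero $m=\hat m(r)\cos\theta\in H^1(B_R)$, and $\phi$ solves $\Delta\phi+m=\zeta\phi$ in $B_R$, $\phi=0$ on $\partial B_R$. The number $E(R)$ is an eigenvalue of the linearization of \eqref{model1}--\eqref{model2} at the resting disk. Thus the disk is linearly unstable when $E(R)>0$. We call $R_0$ \emph{critical} if $M(R_0)>0$ and $E(R_0)=0$.

\begin{thm}\label{thm:reentry}
If $M(R)>0$, then $E(R)$ has the sign of $M(R)-\pi m_c(\zeta R^2)$. Consequently there is at most one admissible critical radius $R_0$. If it exists and $M_0=M(R_0)$, then all admissible resting disks of mass $M<M_0$ have $E<0$, and all those of mass $M>M_0$ have $E>0$. The number $M_0-4\pi$ has the sign of $\zeta R_0^2-4$, and the critical density $m_0$ is less than $\zeta$ if and only if $M_0>4\pi$.
\end{thm}

\begin{proof}
By \eqref{scaling} it suffices to prove the first claim for $R=1$. The numerator in the definition of $E$ equals $\int_D|\nabla m|^2-m_0B(m)$, where
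\[
B(m)=\int_Dm(m-\zeta\phi)=\int_D\bigl((\Delta\phi)^2+\zeta|\nabla\phi|^2\bigr)>0 .
\]
The form $B$ is weakly continuous on $H^1(D)$. Hence $m_*=\inf\int_D|\nabla m|^2/B(m)$ is positive and attained, and $E$ has the sign of $m_0-m_*$.

The number $m_*$ is the least $\varrho>0$ for which the problem $\Delta m=\varrho\Delta\phi$, $\partial_rm|_{\partial D}=0$ has a nonzero solution $m=\hat m(r)\cos\theta$. For such a solution $m/\varrho-\phi$ is harmonic, so it equals $-\hat Vx$ for some $\hat V$, and $v=m/\varrho$ solves \eqref{lin}. Conversely, for $\varrho=m_c$ the pair $m=-\varrho w$, $\phi=x-w$ is such a solution. So $m_*\le m_c<\mu_1+\zeta$, and Lemma~\ref{lem:mc} yields $m_*=m_c$.

On the interval of admissible radii $M(R)$ strictly decreases, while $\pi m_c(\zeta R^2)$ strictly increases. The remaining claims follow from this and Lemma~\ref{lem:mc}.
\end{proof}

\begin{rem}
Adding motors makes the resting cell contract. On an interval of length $L$ the threshold mass grows like $1/L$ as $L\to0$, so contraction can bring a 1D cell back below the threshold. In 2D the mass is invariant under scaling, and contraction only lowers the threshold.
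\end{rem}

\section{Global bifurcation of traveling waves from the critical disk}\label{sec:global}

From now on $R_0$ is a critical radius, and lengths are scaled so that $R_0=1$. We write $m_c$ for $m_c(\zeta)$. Then $M_0=\pi m_c$ and $p_*(A)=\gamma+m_c-k(A-\pi)$. Set $\ve=1/\gamma$ and $\tau=\gamma/k$. In these terms $R_0$ is admissible if and only if
\begin{equation}\label{adm}
\tau(1+2\ve m_c)<2\pi .
\end{equation}
The equations below also make sense for $\ve=0$ or $\tau=0$, and we allow these values.

Let $\cH$ be the Banach space of harmonic functions $h\in C^{1/2}(\overline D)$ that are even in $y$ and satisfy $\partial_xh(0)=0$. Let $h^*$ be the conjugate function with $h^*(0)=0$. By Privalov's theorem, $h\mapsto h^*$ is bounded in $C^{1/2}(\overline D)$. We seek the cell in the form $\Omega=f(D)$, where
\[
f(z)=\int_0^ze^{h+ih^*}dz,\qquad X=\re f,\qquad A=\int_De^{2h}.
\]
The condition $\partial_xh(0)=0$ means $f''(0)=0$ and removes the M\"obius freedom. On $\partial D$ we have
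\[
ds=e^hd\theta,\qquad\partial_rX=e^h\nu_x,\qquad\kappa=e^{-h}(1+\partial_rh).
\]
Also $\int_{\partial D}\partial_rX\,d\theta=0$ and $\int_{\partial D}\partial_rX\cos\theta\,d\theta=\pi e^{h(0)}$.

We keep the letters $\phi$ and $m$ for $\phi\circ f$ and $m\circ f$, and we put $u=\phi-VX$ and $n=me^{2h}$. The unknowns are $V$ and
\[
Z=(M,h,u)\in\cB:=\R\times\cH\times C_{\rm even}(\overline D).
\]
With $\phi=u+VX$ and $n=Me^{u+2h}/\int_De^{u+2h}$, consider the system
\begin{gather}
-\Delta u+\zeta e^{2h}u=n-\zeta Ve^{2h}X\ \text{ in }D,\qquad\partial_ru=0\ \text{ on }\partial D,\label{S1}\\
\partial_rh=e^h(\kappa_0-\ve\zeta\phi)-1+c\,\partial_rX\ \text{ on }\partial D,\label{S2}\\
A-\pi+\tau(\kappa_0-1-\ve m_c)=0,\label{S3}\\
b:=\int_{\partial D}\phi\,\partial_rX\,d\theta=0.\label{S4}
\end{gather}
Here $\kappa_0$ and $c$ are the numbers that make the right-hand side of \eqref{S2} orthogonal to $1$ and $\cos\theta$:
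\[
\kappa_0=\frac{2\pi+\ve\zeta\int_{\partial D}e^h\phi\,d\theta}{\int_{\partial D}e^h\,d\theta},\qquad
c=-\frac{1}{\pi e^{h(0)}}\int_{\partial D}e^h(\kappa_0-\ve\zeta\phi)\cos\theta\,d\theta .
\]
A \emph{solution} will mean a solution $P=(V,Z)$ of \eqref{S1}--\eqref{S4}. For all $\ve,\tau$ the critical disk is the solution $P_0=(0,Z_0)$, where $Z_0=(M_0,0,m_c/\zeta)$.

Solutions are smooth, by elliptic regularity applied alternately to \eqref{S1} and \eqref{S2}. Equation \eqref{S2} says that $\kappa=\kappa_0-\ve\zeta\phi+c\nu_x$. Multiplying by $\nu_x$, integrating in $s$ and using \eqref{S4}, we get $c\int\nu_x^2\,ds=0$. So \emph{$c=0$ for every solution}. For $\ve,\tau>0$, equation \eqref{S3} says that $\gamma\kappa_0=p_*(A)$. Thus a solution with $M>0$ is a classical solution of \eqref{tw1}--\eqref{tw2} provided that $f$ is injective on $\overline D$. Otherwise it describes a cell that touches or overlaps itself.

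The system has the form $Z=T(V,Z)$ with $T(V,Z)=(M+b,\hat h,\hat u)$. Here $\hat u$ solves the linear Neumann problem with the operator and the right-hand side of \eqref{S1}. The function $\hat h\in\cH$ has the right-hand side of \eqref{S2} as its normal derivative, and $\hat h(0)-h(0)$ equals the left-hand side of \eqref{S3}. The map $T$ is smooth in $(V,Z,\ve,\tau)$. On bounded sets $\hat u$ is bounded in $W^{2,4}(D)$ and $\hat h$ is bounded in $C^{3/4}(\overline D)$, so $T$ is compact.

The next lemma recovers the local bifurcation of \cite[Theorem 4.1]{RB}, by the argument of Crandall and Rabinowitz \cite{CR}. We need it for all $\zeta$ and uniformly in $\ve,\tau$.

\begin{lem}\label{lem:local}
Let $(\ve,\tau)$ range over a compact subset of $[0,\infty)^2$ on which \eqref{adm} holds. There are $\delta,C>0$ and an open neighborhood $\mathcal W$ of $Z_0$, independent of $(\ve,\tau)$, with the following property. The solutions with $0<V<\delta$ and $Z\in\mathcal W$ form a smooth arc
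\[
\Gamma=\{(V,Z(V)):0<V<\delta\},\qquad\|Z(V)-Z_0\|\le CV,
\]
and $I-\partial_ZT$ is invertible at every point of $\Gamma$.
\end{lem}

\begin{proof}
We first solve the equations $h=\hat h$, $u=\hat u$ for $(h,u)$. Their derivative in $(h,u)$ at $P_0$ is a compact perturbation of the identity. Let $(\dot h,\dot u)$ belong to its kernel, and let $\langle\dot u\rangle$ be the mean of $\dot u$ over $D$. Linearizing \eqref{S1} we get
\[
-\Delta\dot u+(\zeta-m_c)\dot u=-m_c\langle\dot u\rangle-2m_c\dot h(0),\qquad\partial_r\dot u|_{\partial D}=0 .
\]
Since $m_c-\zeta<\mu_1$, the function $\dot u$ is constant, and $\zeta\dot u=-2m_c\dot h(0)$. Linearizing \eqref{S2}--\eqref{S3} we then get
\begin{equation}\label{linh}
\partial_r\dot h=\dot h-\dot h(0)+\dot c\cos\theta,\qquad\dot\kappa_0=\ve\zeta\dot u-\dot h(0),\qquad2\pi\dot h(0)+\tau\dot\kappa_0=0 .
\end{equation}
The first equation shows that the Fourier modes of $\dot h$ of order at least two vanish. The first mode is absent in $\cH$. The other two equations give $(2\pi-\tau(1+2\ve m_c))\dot h(0)=0$. So the kernel is trivial. By the implicit function theorem, near $P_0$ the pair $(h,u)$ is a smooth function of $(V,M,\ve,\tau)$, and the system reduces to a scalar equation $b(V,M)=0$.

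For $V=0$ this implicit function is the resting disk $h=\log R$, $\zeta u=M/(\pi R^2)$, where $R=R(M)$ solves
\[
\pi(R^2-1)+\tau\Bigl(\frac1R-1+\frac{\ve M}{\pi R^2}-\ve m_c\Bigr)=0 .
\]
By \eqref{adm}, $R'(M_0)\le0$. For a resting disk $b=0$, so $b=V\tilde b(V,M)$ with $\tilde b$ smooth. Let $w$ solve \eqref{w} with $(\varrho,\zeta)$ replaced by $(M/\pi,\zeta R^2)$. The $V$-derivative of $(h,u)$ at $V=0$ is $(0,-Rw)$. Indeed, this pair satisfies the linearization of \eqref{S1}, and the resulting variation $R(x-w)$ of $\phi$ is a multiple of $\cos\theta$ on $\partial D$, which changes only $c$ in \eqref{S2}. Hence
\[
\tilde b(0,M)=\pi R^2\bigl(1-H(M/\pi,\zeta R^2)\bigr).
\]
By Lemma~\ref{lem:mc}, $\tilde b(0,M_0)=0$ and $\partial_M\tilde b(0,M_0)=-\partial_\varrho H-2\pi\zeta R'(M_0)\partial_\zeta H<0$. A second application of the implicit function theorem gives $M=M(V)$ and the arc $\Gamma$. On $\Gamma$ we have $\partial_Mb=V\partial_M\tilde b\ne0$. Together with the invertibility in $(h,u)$, this shows that $I-\partial_ZT$ is invertible. Uniformity follows from the compactness of the parameter set.
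\end{proof}

We next express $V$ and $\phi$ through $n$ and $h$. Let $N_h$ be the inverse of $-\Delta+\zeta e^{2h}$ with the Neumann condition. By duality $N_h$ maps finite measures on $\overline D$ into $W^{1,q}(D)$ for each $q<2$, with a norm controlled by $\|h\|_\infty$. Put
\[
g_h=X-\zeta N_h(e^{2h}X),\qquad Q_h=\int_D\bigl(|\nabla g_h|^2+\zeta e^{2h}g_h^2\bigr).
\]
Then $\Delta g_h=\zeta e^{2h}g_h$ in $D$, $\partial_rg_h=\partial_rX$ on $\partial D$, and $|g_h|\le2\max|X|$. Moreover,
\[
\int_D\bigl(\nabla g_h\cdot\nabla X+\zeta e^{2h}g_hX\bigr)=\int_{\partial D}X\partial_rX\,d\theta=A,
\]
so $Q_h$ has a positive lower bound that depends only on $\zeta$ and $\|h\|_\infty$. Equation \eqref{S1} says that $\phi=N_hn+Vg_h$, and then Green's formula gives $b=\int g_h\,dn+VQ_h$. Thus every solution satisfies
\begin{equation}\label{VPhi}
V=\cV(n,h):=-\frac1{Q_h}\int_{\overline D}g_h\,dn,\qquad\phi=\Phi(n,h):=N_hn+\cV(n,h)g_h .
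\end{equation}
These formulas make sense for any finite measure $n$ on $\overline D$. They imply
\begin{equation}\label{apriori}
|V|+\|\phi\|_{W^{1,q}(D)}\le C(\zeta,q,\|h\|_\infty)\,|M|,\qquad q<2 .
\end{equation}
If $n_j\rightharpoonup n$ weakly and $h_j\to h$ in $\cH$, then $\cV(n_j,h_j)\to\cV(n,h)$. By the compactness of the Sobolev and trace embeddings, also $\Phi(n_j,h_j)\to\Phi(n,h)$ in $L^p(D)$ and in $L^p(\partial D)$ for all $p<\infty$.

We use the following result of Brezis and Merle \cite[Theorem 3]{BM}, with the weights determined by Li and Shafrir \cite{LS}. \emph{Let $-\Delta v_j=K_je^{v_j}$ in a disk $B$, where $K_j\ge0$ converge in $C(\overline B)$ and $\int_Be^{v_j}$ is bounded. Assume that the maximum of $v_j$ over some compact subset of $B$ tends to $\infty$. Then, along a subsequence, there is a finite nonempty set $S\subset B$ such that $v_j\to-\infty$ locally uniformly in $B\setminus S$ and $K_je^{v_j}\rightharpoonup\sum_{a\in S}8\pi\ell_a\delta_a$ with positive integers $\ell_a$.}

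Call a measure on $\overline D$ \emph{quantized} if it is a nonzero finite sum of Dirac masses, is even in $y$, and has weights in $8\pi\mathbb N$ at interior points and in $4\pi\mathbb N$ at boundary points.

\begin{lem}\label{lem:comp}
Let $P_j$ be solutions with parameters $(\ve_j,\tau_j)\to(\ve,\tau)$. Assume that $M_j>0$ and that $M_j$ and $\|h_j\|_\infty$ are bounded. Then, along a subsequence, $h_j\to h$ in $C^\alpha(\overline D)$ for all $\alpha<1$, $n_j\rightharpoonup n$ and $V_j\to\cV(n,h)$. The limit satisfies \eqref{S2}--\eqref{S3} with $\phi=\Phi(n,h)$ and $c=0$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $n_j$ is uniformly bounded, $P_j$ converges to a solution, and $u_j$ converges in $C^1(\overline D)$;
\item[(b)] (collapse) $n$ is quantized, and $n_j\to0$ uniformly on compact subsets of $\overline D\setminus{\rm supp}\,n$.
\end{itemize}
\end{lem}

\begin{proof}
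By \eqref{apriori}, $\phi_j$ is bounded in $L^p(D)$ and in $L^p(\partial D)$ for all $p<\infty$. Since $c=0$, equation \eqref{S2} bounds $\partial_rh_j$ in $L^p(\partial D)$. By M.~Riesz's theorem, $h_j$ is bounded in $W^{1,p}(\partial D)$, and hence in $C^{1-1/p}(\overline D)$. This gives the stated convergence and allows us to pass to the limit in \eqref{S2}--\eqref{S3}. If $n_j$ is uniformly bounded, then \eqref{S1} bounds $u_j$ in $W^{2,4}(D)$, and we obtain (a).

Otherwise we may assume that $\max n_j\to\infty$. The function $v_j=\log m_j=u_j+{\rm const}$ satisfies the Neumann condition and
\[
-\Delta v_j=K_je^{v_j}-F_j,\qquad K_j=e^{2h_j},\quad F_j=\zeta e^{2h_j}\phi_j .
\]
For $1<|z|\le2$ set $v_j(z)=v_j(1/\bar z)$, $K_j(z)=|z|^{-4}K_j(1/\bar z)$ and $F_j(z)=|z|^{-4}F_j(1/\bar z)$. By the Neumann condition the equation then holds in $B_2$. The $K_j$ converge in $C(\overline B_2)$, and the $F_j$ are bounded in $L^4(B_2)$. Let $\Delta\psi_j=F_j$ in $B_2$, $\psi_j=0$ on $\partial B_2$. Along a subsequence $\psi_j$ converges uniformly, and
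\[
-\Delta(v_j-\psi_j)=(K_je^{\psi_j})\,e^{v_j-\psi_j},\qquad\int_{B_2}e^{v_j-\psi_j}\le CM_j .
\]
So the result quoted above applies. Near $\partial D$ the measure $K_je^{v_j}dx\,dy$ is invariant under $z\mapsto1/\bar z$. Therefore exactly half of the weight of a point of $S\cap\partial D$ comes from $D$. This gives (b).
\end{proof}

Let $\cC$ be the connected component of the set of solutions with $V>0$ that contains $\Gamma$. By \eqref{apriori}, $M$ does not vanish on $\cC$, so $M>0$ there.

\begin{thm}\label{thm:global}
Assume \eqref{adm}. Then at least one of the following holds:
\begin{itemize}
\item[(i)] the mass $M$ or the conformal distortion $\|h\|_\infty$ is unbounded on $\cC$;
\item[(ii)] a sequence in $\cC$ converges to a solution with $V=0$ other than $P_0$;
\item[(iii)] along a sequence in $\cC$ the myosin collapses to a quantized measure.
\end{itemize}
\end{thm}

\begin{proof}
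Remove from $\cC$ the part of $\Gamma$ where $V<\delta/2$, and call the rest $\cC'$. It is closed in $(0,\infty)\times\cB$. We show by the argument of \cite{Rab} that $\cC'$ is not compact.

Suppose it is compact. Choose $V_1\in(0,\delta/2)$ smaller than the minimum of $V$ on $\cC'$, and let $P_1=(V_1,Z(V_1))$. The component of $P_1$ in the set of solutions with $V\ge V_1$ is then compact, and it meets $\{V=V_1\}$ only at $P_1$. This point is an isolated solution in the slice $\{V=V_1\}$. By Whyburn's separation lemma (see \cite[Section 1]{Rab}), the component has a bounded relatively open neighborhood $O\subset[V_1,\infty)\times\cB$ with no solutions on its relative boundary, and with no solution in $O\cap\{V=V_1\}$ other than $P_1$. The Leray--Schauder degree of $I-T(V,\cdot)$ on the slices of $O$ does not depend on $V$. It equals $\pm1$ at $V_1$ by Lemma~\ref{lem:local}, and it equals $0$ for large $V$. This is a contradiction.

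So $\cC'$ contains a sequence with no subsequence converging in $\cC'$. If (i) fails, Lemma~\ref{lem:comp} applies to this sequence. Case (b) gives (iii). In case (a) the limit has $V=0$, and it differs from $P_0$ by Lemma~\ref{lem:local}.
\end{proof}

\section{Polarized traveling waves of a rigid circular cell}

In this section $\ve=0$ and $h=0$. Then \eqref{S2}--\eqref{S3} hold automatically, $n=m$, and the system becomes
\begin{equation}\label{rigid}
-\Delta u+\zeta u=m-\zeta Vx,\quad\partial_ru|_{\partial D}=0,\quad m=\frac{Me^u}{\int_De^u},\quad\int_{\partial D}(u+Vx)\cos\theta\,d\theta=0 .
\end{equation}
We call a solution of \eqref{rigid} with $V>0$ and $M>0$ a \emph{rigid wave}. Here $g_0=G(r)\cos\theta$, where $G$ is a positive multiple of $I_1(\sqrt\zeta\,r)$, and $Q_0=\pi G(1)$. Hence
\begin{equation}\label{Vrigid}
\cV(n,0)=-\frac1{\pi G(1)}\int_{\overline D}G(r)\cos\theta\,dn,\qquad\text{and in particular}\quad\cV(4\pi\delta_{-1},0)=4 .
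\end{equation}
Let $D^+=D\cap\{y>0\}$. Let $\lambda(m)$ be the lowest eigenvalue of $-\Delta+\zeta-m$ with the Neumann condition on functions odd in $y$. It depends continuously on $m\in C(\overline D)$. A rigid wave is called \emph{polarized} if $\lambda(m)>0$.

\begin{lem}\label{lem:pol}
For a rigid wave the following are equivalent:
\begin{itemize}
\item[(a)] $\lambda(m)>0$;
\item[(b)] $\partial_\theta u\ge0$ in $D^+$;
\item[(c)] $u(x,y)\ge u(-x,y)$ for $x<0$.
\end{itemize}
They hold if $m\le\zeta$ in $D\cap\{x>0\}$.
\end{lem}

\begin{proof}
For $\beta\in[\pi/2,\pi]$ let $\sigma_\beta$ be the reflection in the line through $0$ and $e^{i\beta}$. Put
\[
m_\beta=\int_0^1m^t\,(m\circ\sigma_\beta)^{1-t}\,dt,\qquad\text{so that}\quad m-m\circ\sigma_\beta=m_\beta\,(u-u\circ\sigma_\beta).
\]
Let $\lambda_\beta$ be the lowest Neumann eigenvalue of $-\Delta+\zeta-m_\beta$ on $\sigma_\beta$-odd functions. It is continuous in $\beta$. Since $u$ is even in $y$, we have $m_\pi=m$ and $\lambda_\pi=\lambda(m)$.

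Define $W_\beta=u-u\circ\sigma_\beta$ for $\beta<\pi$, and $W_\pi=\partial_\theta u$. Each $W_\beta$ is $\sigma_\beta$-odd, satisfies the Neumann condition, and solves
\begin{equation}\label{Wbeta}
-\Delta W_\beta+(\zeta-m_\beta)W_\beta=F_\beta,\qquad
F_\beta=\begin{cases}2\zeta Vr\sin\beta\,\sin(\theta-\beta),&\beta<\pi,\\ \zeta Vy,&\beta=\pi.\end{cases}
\end{equation}
The function $F_\beta$ is positive in one of the two half-disks cut off by the line, which we call $D_\beta$. In particular $D_{\pi/2}=D\cap\{x<0\}$ and $D_\pi=D^+$. Let $\psi$ be the eigenfunction for $\lambda_\beta$ that is positive in $D_\beta$. Then
\[
\lambda_\beta\int_{D_\beta}W_\beta\psi=\int_{D_\beta}F_\beta\psi>0 .
\]
Hence $\lambda_\beta\ne0$, and $\lambda_\beta>0$ if $W_\beta\ge0$ in $D_\beta$. Conversely, if $\lambda_\beta>0$, then testing \eqref{Wbeta} on $D_\beta$ with $\min(W_\beta,0)$ gives $W_\beta\ge0$ there. Since $\lambda_\beta$ is continuous and never vanishes, its sign does not depend on $\beta$. Taking $\beta=\pi$ and $\beta=\pi/2$ we obtain the equivalence.

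Finally, assume that $m\le\zeta$ for $x>0$. At points of $D_{\pi/2}$ where $W_{\pi/2}<0$ we have $m<m\circ\sigma_{\pi/2}\le\zeta$, and so $m_{\pi/2}\le\zeta$. Testing \eqref{Wbeta} with $\min(W_{\pi/2},0)$ shows that this function vanishes. This is (c).
\end{proof}

In the rest of this section $C$ denotes constants that depend only on $\zeta$.

\begin{lem}\label{lem:mono}
A polarized wave satisfies $\partial_xu\le0$ in $\overline D$, and $\int_Dm\,|1-z^2|^2\le C$.
\end{lem}

\begin{proof}
For $|s|\le1$ consider the derivative of $u$ under rotation about the point $(s,0)$,
\[
U_s=\partial_\theta u-s\,\partial_yu=(x-s)\partial_yu-y\,\partial_xu .
\]
Since $\partial_yu$ solves the homogeneous linearized equation, $-\Delta U_s+(\zeta-m)U_s=\zeta Vy$. On the $x$-axis $U_s=0$. On $\partial D$ the Neumann condition gives $\partial_yu=x\,\partial_\theta u$, so $U_s=(1-sx)\partial_\theta u\ge0$ on the upper semicircle. Testing on $D^+$ with $\min(U_s,0)$ and using $\lambda(m)>0$, we get $U_s\ge0$ in $D^+$. At a given point $(x,y)\in D^+$ we now choose $s=x$. This gives $\partial_xu\le0$.

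The function $U=-\partial_xu\ge0$ solves $-\Delta U+(\zeta-m)U=\zeta V$. Let $\lambda_D$ be the first Dirichlet eigenvalue of this operator in $D$, with eigenfunction $\psi_D>0$. Then
\[
\lambda_D\int_DU\psi_D=\zeta V\int_D\psi_D-\int_{\partial D}U\,\partial_r\psi_D\,d\theta>0,
\]
so $\lambda_D>0$. Consequently $\int_Dm\psi^2\le\int_D(|\nabla\psi|^2+\zeta\psi^2)$ for all $\psi\in H^1(D)$ that are odd in $y$ or vanish on $\partial D$. Take $\psi=y$ and $\psi=1-r^2$, and note that $|1-z^2|^2=(1-r^2)^2+4y^2$.
\end{proof}

\begin{lem}\label{lem:mass}
A polarized wave satisfies $M\le C$ and
\begin{equation}\label{poh}
\Bigl|(M-4\pi)\int_Dm\,x\Bigr|\le CM\int_Dm\,|1-z^2| .
\end{equation}
\end{lem}

\begin{proof}
The vector field $Y=1-z^2=(1-x^2+y^2,-2xy)$ is tangent to $\partial D$, and $\dv Y=-4x$. Since $\nabla m=m\nabla u$, the identity $\int_D\dv(mY)=0$ gives
\[
\int_Dm\,Y\cdot\nabla u=4\int_Dm\,x .
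\]
Let $\cG$ be the integral operator on $D$ with the kernel
\[
\cG(z,z')=-\frac1{2\pi}\bigl(\log|z-z'|+\log|1-z\bar z'|\bigr).
\]
It solves the Neumann problem for $-\Delta$ with data of mean zero. Hence $\nabla u=\nabla\cG m-\zeta\nabla\cG\phi$. We symmetrize the quadratic term, as in \cite{SS01}. The operator $Y(z)\cdot\nabla_z+Y(z')\cdot\nabla_{z'}$ maps both $\log|z-z'|$ and $\log|1-z\bar z'|$ to $-(x+x')$. Therefore
\[
\int_Dm\,Y\cdot\nabla\cG m=\frac12\int_D\int_D\frac{x+x'}{\pi}\,m(z)m(z')=\frac M\pi\int_Dm\,x,
\]
and we arrive at
\[
\Bigl(\frac M\pi-4\Bigr)\int_Dm\,x=\zeta\int_Dm\,Y\cdot\nabla\cG\phi .
\]
We have $|\nabla_z\cG(z,z')|\le1/(\pi|z-z'|)$. So $\|\nabla\cG\phi\|_\infty\le C\|\phi\|_{L^4}\le CM$ by \eqref{apriori}, and \eqref{poh} follows.

In the sector $\Sigma=\{\pi/2<\theta<3\pi/4\}$ we have $|Y|\ge1$. By the monotonicity in $\theta$ and Lemma~\ref{lem:mono}, $\int_{\{x>0\}}m\le4\int_\Sigma m\le C$. For $x\le0$ we have $|1+z|\le|Y|$. Hence $\int_Dm|1+z|^2\le C$. The Cauchy--Schwarz inequality now gives
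\[
-\int_Dm\,x=M-\int_Dm(1+x)\ge M-C\sqrt M,\qquad\int_Dm|Y|\le C\sqrt M .
\]
For $M>4\pi$, inequality \eqref{poh} thus implies $(M-4\pi)(M-C\sqrt M)\le CM^{3/2}$. This bounds $M$.
\end{proof}

To a solution $P$ with $M\ge0$ we associate the pair $[P]=(n,h)$. On pairs consisting of a finite nonnegative measure on $\overline D$ and an element of $\cH$ we use the metric
\[
d\bigl((n,h),(n',h')\bigr)=\sup\Bigl\{\int\psi\,d(n-n'):\ |\psi|\le1,\ {\rm Lip}\,\psi\le1\Bigr\}+\|h-h'\|_{C^{1/2}(\overline D)} .
\]
Its first term metrizes weak convergence and controls the difference of the total masses. Define
\[
\cK=\{[P]:\ P\text{ is a polarized wave}\}\cup\{[P_0],\,(4\pi\delta_{-1},0)\}.
\]

\begin{prop}\label{prop:K}
The set $\cK$ is compact, and $\cV>0$ on $\cK\setminus\{[P_0]\}$.
\end{prop}

\begin{proof}
The second claim follows from \eqref{Vrigid}. Let $P_j$ be polarized waves. By Lemma~\ref{lem:mass} we can apply Lemma~\ref{lem:comp}.

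Suppose that collapse occurs and that the limit has an atom at some $a\ne-1$. Then $m_j(z_j)\to\infty$ for some $z_j\to a$. Join $z_j$ to $-1$ by moving horizontally to the left up to $\partial D$, and then along $\partial D$. By Lemmas~\ref{lem:pol} and \ref{lem:mono}, $m_j\ge m_j(z_j)$ on this path. The path cannot stay inside small disjoint neighborhoods of the finitely many atoms, and outside them $m_j\to0$ uniformly. This is a contradiction. So the limit is $M\delta_{-1}$ with $M>0$. Since $1-z^2$ vanishes at $-1$, passing to the limit in \eqref{poh} gives $M=4\pi$.

Otherwise $P_j$ converges to a solution of \eqref{rigid} with $V\ge0$ and $M\ge0$, and $u_j\to u$ in $C^1(\overline D)$. If $V>0$, then $M>0$ by \eqref{apriori}, and the limit is polarized by Lemma~\ref{lem:pol}(b).

It remains to consider $V=0$. If $M=0$, then $u=0$. If $M>0$, then $\partial_xm\le0$, while $\int_DmG(r)\cos\theta=0$ by \eqref{Vrigid}. So $m$ does not depend on $x$, and the Neumann condition shows that $u$ is constant. In both cases $m\equiv\varrho:=M/\pi$, and $\mu_1+\zeta-\varrho=\lim\lambda(m_j)\ge0$. Put $\tilde u_j=u_j-\langle u_j\rangle$ and $s_j=\|\tilde u_j\|_\infty+V_j$, so that $s_j\to0$. Since $\zeta\langle u_j\rangle=M_j/\pi$, we have
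\[
-\Delta\tilde u_j+\zeta\tilde u_j=\frac{M_j}\pi\tilde u_j-\zeta V_jx+O(s_j^2).
\]
By elliptic estimates, a subsequence of $(\tilde u_j,V_j)/s_j$ converges in $C^1(\overline D)\times\R$ to a nonzero solution of \eqref{lin}. Lemma~\ref{lem:mc} gives $\varrho=m_c$, so the limit is $P_0$.
\end{proof}

\section{Termination of the branch in a singular traveling wave}

We return to deformable cells. In this section
\[
0\le\ve\le\frac1{4m_c},\qquad0\le\tau\le\pi .
\]
Then \eqref{adm} holds, and Lemma~\ref{lem:local} applies uniformly. All constants depend only on $\zeta$. We first show that $\cK$ is isolated among the possible limits of traveling waves.

\begin{lem}\label{lem:isol}
There is $\eta_0\in(0,1/4]$ with the following properties.
\begin{itemize}
\item[(a)] If $n$ is quantized and $\dist((n,h),\cK)\le\eta_0$, then $n=4\pi\delta_{-1}$.
\item[(b)] If $P$ is a solution with $M>0$, $\ve\le\eta_0$, $0<V\le\eta_0$ and $\dist([P],\cK)\le\eta_0$, then $P\in\Gamma$.
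\item[(c)] If $P$ is a rigid wave and $\dist([P],\cK)\le\eta_0$, then $P$ is polarized.
\end{itemize}
\end{lem}

\begin{proof}
In each case we suppose that there are counterexamples for a sequence $\eta_0\to0$. Since $\cK$ is compact, we may assume that they converge to a point of $\cK$.

(a) The measures $n_j$ have bounded mass, and hence a bounded number of atoms. So their limit is purely atomic, and it must be $4\pi\delta_{-1}$. For large $j$ the mass of $n_j$ is therefore $4\pi$, and $n_j$ is a single boundary atom. By evenness this atom lies at $1$ or $-1$, and by convergence it lies at $-1$.

(b) The function $\cV$ vanishes at the limit, so the limit is $[P_0]$ by Proposition~\ref{prop:K}. This measure is not atomic. Hence case (a) of Lemma~\ref{lem:comp} holds, and $P_j\to P_0$ in $\R\times\cB$. By Lemma~\ref{lem:local}, $P_j\in\Gamma$ for large $j$.

(c) We apply Lemma~\ref{lem:comp}. If collapse occurs, the limit is $4\pi\delta_{-1}$, and $m_j\to0$ uniformly for $x\ge0$. Then $P_j$ is polarized for large $j$ by the last claim of Lemma~\ref{lem:pol}. Otherwise $m_j\to m$ uniformly, where $m$ is the density of a polarized wave or $m\equiv m_c$. In both cases $\lambda(m)>0$, since $\lambda(m_c)=\mu_1+\zeta-m_c$. So $\lambda(m_j)>0$ for large $j$.
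\end{proof}

\begin{lem}\label{lem:trap}
For every $\eta\in(0,\eta_0]$ there is $\ve(\eta)>0$ such that, for $\ve\le\ve(\eta)$ and $0\le\tau\le\pi$,
\[
\dist([P],\cK)<\eta\qquad\text{for all }P\in\cC .
\]
\end{lem}

\begin{proof}
The function $\dist([P],\cK)$ is continuous on the connected set $\cC$, and it tends to zero along $\Gamma$ as $V\to0$. If the lemma fails, there are therefore solutions $P_j$ with $V_j>0$, $M_j>0$, $\ve_j\to0$, $\tau_j\to\tau$ and $\dist([P_j],\cK)=\eta$. Their masses are bounded, and $\|h_j\|_\infty\le1/4$. By Lemma~\ref{lem:comp} we may assume that $[P_j]\to(n,h)$, where $\dist((n,h),\cK)=\eta$.

The limit satisfies $\partial_rh+1=\kappa_0e^h$. So $h$ is smooth, and $f(\partial D)$ is a closed curve with constant curvature and total curvature $2\pi$. It is thus a circle traversed once, and $f$ is a M\"obius map. Since $f''(0)=0$, we have $f=\rho z$ with $|\log\rho|\le1/4$. Equation \eqref{S3} becomes $(\rho-1)(\pi\rho(\rho+1)-\tau)=0$. The second factor is positive because $\tau\le\pi$. Hence $h=0$.

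If collapse occurs, then $n=4\pi\delta_{-1}$ by Lemma~\ref{lem:isol}(a). Otherwise $P_j$ converges to a solution of \eqref{rigid} with $V\ge0$. If $V>0$, this solution is polarized by Lemma~\ref{lem:isol}(c). If $V=0$, then $P_j\in\Gamma$ for large $j$ by Lemma~\ref{lem:isol}(b), and the limit is $P_0$ by Lemma~\ref{lem:local}. In every case $(n,h)\in\cK$, which is a contradiction.
\end{proof}

Next we construct the singular wave.

\begin{lem}\label{lem:sing}
There is $\eta_*>0$ such that, for all sufficiently small $\ve$ and all $\tau\in[0,\pi]$, equations \eqref{S2}--\eqref{S3} with $\phi=\Phi(4\pi\delta_{-1},h)$ have exactly one solution $h_*\in\cH$ with $\|h_*\|_{C^{1/2}}\le\eta_*$. It satisfies
\[
\|h_*\|_{C^{1/2}}\le C\ve,\qquad|\cV(4\pi\delta_{-1},h_*)-4|\le C\ve .
\]
Moreover, uniformly for $\|h\|_\infty\le1$,
\begin{equation}\label{green}
N_h\delta_{-1}=-\frac1\pi\log|z+1|+O(1)\qquad\text{in }\overline D .
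\end{equation}
\end{lem}

\begin{proof}
Recall that $\cG(z,-1)=-\pi^{-1}\log|z+1|$. The difference $v=N_0\delta_{-1}-\cG(\cdot,-1)$ solves $-\Delta v+\zeta v=-\zeta\cG(\cdot,-1)$ with $\partial_rv=1/(2\pi)$ on $\partial D$, so it is bounded. Furthermore,
\[
N_h\delta_{-1}=N_0\delta_{-1}+\zeta N_h\bigl((1-e^{2h})N_0\delta_{-1}\bigr).
\]
The last term is bounded in $W^{2,4}(D)$ and depends smoothly on $h$. This proves \eqref{green}. It also shows that $h\mapsto\Phi(4\pi\delta_{-1},h)$ is smooth from $\cH$ to $L^2(\partial D)$. The function $h\mapsto\cV(4\pi\delta_{-1},h)$ is smooth as well.

Neumann data in $L^2(\partial D)$ produce boundary values in $H^1(\partial D)\subset C^{1/2}(\partial D)$. So with this choice of $\phi$ the function $\hat h\in\cH$ depends smoothly on $(h,\ve,\tau)$. For $\ve=0$ it does not involve $\phi$. In that case $h=0$ solves $h=\hat h$, and this solution is nondegenerate by \eqref{linh} with $\ve=0$. The claim follows from the implicit function theorem and \eqref{Vrigid}.
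\end{proof}

We now state the main result in the original units. The \emph{rear point} of a wave is the left endpoint $f(-1)$ of its axis of symmetry.

\begin{thm}\label{thm:main}
For every $\bar\zeta>0$ there are constants $\bar\gamma$, $\overline M$ and $C$ with the following property. Let $R_0$ be a critical radius with $\zeta R_0^2=\bar\zeta$, let $M_0=\pi m_c(\bar\zeta)$ be its mass, and assume that
\begin{equation}\label{stiff}
\gamma R_0\ge\bar\gamma,\qquad\pi kR_0^3\ge\gamma .
\end{equation}
Then $R_0$ is admissible. The connected set $\cC$ that bifurcates from the critical disk consists of smooth solutions of \eqref{tw1}--\eqref{tw2} in domains bounded by simple closed curves, with $V>0$ and $0<M\le\overline M$. Moreover:
\begin{itemize}
\item[(i)] If $V\to0$ along a sequence in $\cC$, then this sequence converges to the critical disk $P_0$. For every $K$ the set $\{P\in\cC\cup\{P_0\}:\max m\le K\}$ is compact.

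\item[(ii)] The myosin density is unbounded on $\cC$. There are a speed $V_*>0$ and a domain $\Omega_*$, with rear point $\xi$, such that along every sequence in $\cC$ with $\max m\to\infty$
\[
M\to4\pi,\qquad m\rightharpoonup4\pi\delta_\xi,\qquad V\to V_*,\qquad\Omega\to\Omega_*\ \text{ in }C^{1,\alpha}\text{ for all }\alpha<1,
\]
and the curvature at the rear point tends to $-\infty$.

\item[(iii)] The limit is a singular traveling wave. Its potential $\phi_*$ satisfies, in the weak sense,
\[
\Delta\phi_*=\zeta\phi_*\ \text{ in }\Omega_*,\qquad\partial_\nu\phi_*=V_*\nu_x+4\pi\delta_\xi\ \text{ on }\partial\Omega_*,
\]
and $\zeta\phi_*=p_*(|\Omega_*|)-\gamma\kappa$ on $\partial\Omega_*\setminus\{\xi\}$. The curvature of $\partial\Omega_*$ obeys \eqref{intro2}, and $|V_*R_0-4|\le C/(\gamma R_0)$.

\item[(iv)] The set $\cC$ contains a traveling wave of every mass strictly between $M_0$ and $4\pi$, and a traveling wave of every speed $V\in(0,V_*)$.
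\end{itemize}
\end{thm}

\begin{proof}
Scale $R_0$ to $1$. By \eqref{scaling}, condition \eqref{stiff} means that $\ve\le1/\bar\gamma$ and $\tau\le\pi$. Fix $\eta\le\min(\eta_0,\eta_*)$ so small that $\|h\|_{C^{1/2}}\le\eta$ implies $\|h^*\|_\infty\le1$. Choose $\bar\gamma$ so large that $\ve\le\min(\eta_0,\ve(\eta),1/(4m_c))$, that Lemma~\ref{lem:sing} applies, and that $V_*:=\cV(4\pi\delta_{-1},h_*)>0$. Then \eqref{adm} holds.

By Lemma~\ref{lem:trap}, $\dist([P],\cK)<\eta$ on $\cC$. In particular $M$ is bounded on $\cC$ by a constant $\overline M$, and $\|h\|_{C^{1/2}}<\eta$. Hence $\re f'>0$ on the convex set $\overline D$, and $f$ is injective there. So $\cC$ consists of classical traveling waves.

If $V_j\to0$ along $\cC$, then $P_j\in\Gamma$ for large $j$ by Lemma~\ref{lem:isol}(b), and so $P_j\to P_0$. The compactness claim in (i) follows from this and Lemma~\ref{lem:comp}.

We have thus excluded alternatives (i) and (ii) of Theorem~\ref{thm:global}. So collapse occurs along some sequence, and $m$ is unbounded on $\cC$. Let $P_j\in\cC$ be any sequence with $\max m_j\to\infty$. Every subsequence has a further subsequence as in Lemma~\ref{lem:comp}(b), with a limit $(n,h)$ at distance at most $\eta$ from $\cK$. By Lemma~\ref{lem:isol}(a), $n=4\pi\delta_{-1}$. By Lemma~\ref{lem:sing}, $h=h_*$. Hence the whole sequence satisfies
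\[
n_j\rightharpoonup4\pi\delta_{-1},\qquad h_j\to h_*\ \text{ in }C^\alpha(\overline D),\qquad V_j\to V_* .
\]
Let $f_*$ be the conformal map defined by $h_*$, and put $\Omega_*=f_*(D)$ and $\xi=f_*(-1)$. Then $f_j\to f_*$ in $C^{1,\alpha}(\overline D)$, and we obtain the convergence claimed in (ii). By \eqref{VPhi}, the symmetry of $N_h$ and \eqref{green},
\[
\phi_j(-1)=-\frac1\pi\int_Dn_j\log|z+1|+O(1)\to+\infty .
\]
Since $\kappa=\kappa_0-\ve\zeta\phi$ and $\kappa_0$ is bounded, the curvature at the rear point tends to $-\infty$.

Let $\phi_*=\Phi(4\pi\delta_{-1},h_*)\circ f_*^{-1}$. The Neumann problem in (iii) is the definition of $\Phi$, written in the domain $\Omega_*$. The boundary condition with curvature is the limit of \eqref{S2}--\eqref{S3}, in which $c=0$. By \eqref{green}, and because $f_*$ is bi-Lipschitz, $\phi_*(z)=-4\log|z-\xi|+O(1)$. This gives \eqref{intro2}, whose coefficient $4\zeta/\gamma$ is consistent with the scaling \eqref{scaling}. The estimate for $V_*$ is contained in Lemma~\ref{lem:sing}.

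Finally, $M$ and $V$ are continuous on the connected set $\cC$, so their ranges are intervals. The closure of the first contains $M_0$ and $4\pi$, and the closure of the second contains $0$ and $V_*$. This proves (iv).
\end{proof}

\begin{rem}
Any $\zeta$, $R_0$, $\gamma$ and $k$ can be realized, since $R_0$ is made critical by the choice of $p_0$. The second inequality in \eqref{stiff} is, for large $\gamma$, about twice as restrictive as the admissibility condition $2\pi kR_0^3>\gamma+2m_0R_0$.
\end{rem}

\begin{rem}
The analysis in \cite{RB} assumes $m_0<\zeta$, which by Theorem~\ref{thm:reentry} means $M_0>4\pi$. In this regime Theorem~\ref{thm:main} gives a traveling wave for every $M\in(4\pi,M_0)$, although the admissible resting disk of the same mass has $E<0$. If in addition $M/\pi$ does not exceed the fourth Neumann eigenvalue of $D$ (about $9.33$), then this disk is linearly stable by \cite[Theorem 3.4]{RB}. So a moving cell coexists with a linearly stable resting one.

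The computations reported in \cite{RB,SRB} indicate that the branch starts toward larger masses. Whenever this is so and $M_0>4\pi$, the branch must turn back. What becomes of a cell whose mass is too large for any wave in $\cC$ is an open question. By Theorem~\ref{thm:reentry}, the admissible resting disk of that mass, if there is one, is unstable.
\end{rem}

\end{document}
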